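\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\partial\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\begin{center}
{\scshape\Large Finite Angular Derivative Sets and the Sharp Constant for Almost Isometries of the Hyperbolic Disc\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
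\end{center}

\begin{abstract}
We show that the sets on which an almost isometry of the hyperbolic disc can have a finite angular derivative are exactly the dense $F_\sigma$ subsets of the unit circle. Given any $c>\log4$, each of these sets is realized by a thin Blaschke product that decreases the diameter of every hyperbolic disc by at most $c$. For $c\le\log 4$ the only maps with this property are Blaschke products of degree at most two. If the loss of diameter may tend to infinity with the radius, however slowly, then every $F_\sigma$ set occurs. We also determine the corresponding sets for maps of bounded compression and for maps that almost preserve hyperbolic area.
\end{abstract}

\section{Introduction}

Denote by $\mathcal S$ the class of analytic self-maps of the unit disc $\D$. For $f\in\mathcal S$ and $\zeta\in\T$, put
\[
|f'(\zeta)|=\liminf_{z\to\zeta}\frac{1-|f(z)|}{1-|z|},
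\qquad
\F(f)=\{\zeta\in\T:|f'(\zeta)|<\infty\}.
\]
The Julia--Carath\'eodory theorem \cite[Chapter~4]{Shapiro} identifies $\F(f)$ with the set where $f$ has a finite angular derivative. Lorenzo \cite{Lorenzo} recently proved that the sets $\F(f)$ are exactly the $F_\sigma$ subsets of $\T$, and that Blaschke products suffice to realize them. We determine how much of this freedom remains when $f$ has to be close to an isometry.

We use the hyperbolic metric $2|dz|/(1-|z|^2)$, with distance $d_h$, and write $\mathcal B(p,R)$ for the closed hyperbolic disc of centre $p$ and radius $R$. The \emph{loss} of $f$ on this disc is
\[
L_f(p,R)=2R-\diam_h f(\mathcal B(p,R))\ge0 .
\]
Following McMullen, Garnett and Papadimitrakis \cite{GP91} studied the class $M(c)$ of maps with $L_f(p,R)\le c$ for all $p$ and $R$. A map lying in some $M(c)$ is an \emph{almost isometry}. They showed that $\F(f)$ is then dense, and presented an example of Carleson and Jones in which it has measure zero. Lorenzo \cite{Lorenzo} went further and realized every countable dense set by an almost isometry, with an unspecified constant $c$. Our first result describes the possible sets for every value of $c$.

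\begin{maintheorem}\label{thm:1}
\leavevmode\par
\begin{enumerate}
\item[(a)] If $0<c<\log4$, then $M(c)$ consists of the automorphisms of $\D$. The class $M(\log 4)$ consists of the Blaschke products of degree one or two.
\item[(b)] Let $c>\log4$ and $E\subset\T$. There exists $f\in M(c)$ with $\F(f)=E$ if and only if $E$ is a dense $F_\sigma$ set.
\end{enumerate}
\end{maintheorem}

The loss may also be allowed to depend on the radius. A \emph{gauge} is a continuous nondecreasing function $\psi:[0,\infty)\to(0,\infty)$, and $\psi(\infty)$ denotes its limit. Let $M(\psi)$ be the class of $f\in\mathcal S$ with $L_f(p,R)\le\psi(R)$ for all $p$ and $R$. The threshold is now the loss of $z^2$ at the origin,
\[
\psi_0(R)=2R-2\log\cosh R,
\]
which increases from $0$ to $\psi_0(\infty)=\log4$. Recall that a Blaschke product with simple zeros $\{a_n\}$ is \emph{thin} if $\prod_{j\ne n}|a_j-a_n|/|1-\overline{a_j}a_n|\to1$ as $n\to\infty$. Finitely many zeros are allowed.

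\begin{maintheorem}\label{thm:2}
Let $\psi$ be a gauge.
\begin{enumerate}
\item[(a)] If $\psi(R)\le\psi_0(R)$ for some $R\in(0,\infty]$, then every $f\in M(\psi)$ is a Blaschke product of degree one or two. In particular, $\F(f)=\T$.
\item[(b)] Suppose that $\psi>\psi_0$ on $(0,\infty]$. Then the sets $\F(f)$, $f\in M(\psi)$, are the dense $F_\sigma$ sets if $\psi$ is bounded, and all the $F_\sigma$ sets if $\psi$ is unbounded. Each of them is realized by a thin Blaschke product in $M(\psi)$.
\end{enumerate}
\end{maintheorem}

Part (b) strengthens both of the results of \cite{Lorenzo} quoted above. The products in it are all subproducts of a single thin Blaschke product that depends only on $\psi$. Thin Blaschke products with $\F(B)=\varnothing$ were constructed earlier by Gallardo-Guti\'errez and Gorkin \cite{GG}, who also showed that the angular derivative behaviour of any inner function is shared by an interpolating Blaschke product.

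The construction applies as well to two classes introduced by Ivrii and Nicolau. A map $f\in\mathcal S$ has \emph{bounded compression} \cite{IN25} if $\inf_p\diam_hf(\mathcal B(p,1))>0$. It \emph{almost preserves hyperbolic area} \cite{IN24} if the hyperbolic area of $f(\mathcal B(p,R))$ is at least a fixed positive multiple of that of $\mathcal B(p,R)$, for all $p\in\D$ and $R>1$.

\begin{maintheorem}\label{thm:3}
Let $E\subset\T$.
\begin{enumerate}
\item[(a)] There is a map $f$ of bounded compression with $\F(f)=E$ if and only if $E$ is an $F_\sigma$ set.
\item[(b)] There is a map $f$ that almost preserves hyperbolic area and has $\F(f)=E$ if and only if $E$ is an $F_\sigma$ set of full measure. For any $c>\log4$, it can be chosen to be a thin Blaschke product in $M(c)$.
\end{enumerate}
\end{maintheorem}

We borrow three devices from \cite{Lorenzo}: a zero at height of order $|J|^2$ above a dyadic arc $J$, the third-points of dyadic arcs, and the quadratic subdivision of Whitney arcs used there for outer functions. There are two new ingredients. First, the arcs are selected by an induction on closed subsets of $E$, which replaces the combinatorics of binary words and the bi-Lipschitz matching of \cite{Lorenzo}. Second, we estimate the loss directly, since the criterion of \cite{GP91} does not give the value of $c$. Seen from any point of $\D$, the reproducing kernel of our product is close to a kernel of rank at most two, and this accounts for the constant $\log 4$.

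Section~2 fixes notation and recalls the results we use. Section~3 treats the threshold and proves part (a) of Theorems~\ref{thm:1} and~\ref{thm:2}. The family of dyadic arcs is constructed in Section~4. Section~5 contains the estimate of the loss and the remaining proofs.

\section{Preliminaries}

We write $m$ for normalized Lebesgue measure on $\T$, $d$ for arc-length distance, and $|I|$ for the length of an arc $I$. Implicit constants are absolute unless a dependence is indicated.

The loss is invariant under composition with automorphisms on either side, the centre being moved accordingly. Every point of $\mathcal B(p,R+t)$ is within distance $t$ of $\mathcal B(p,R)$, so the Schwarz--Pick lemma shows that
\begin{equation}\label{eq:mono}
R\mapsto L_f(p,R)\ \text{ is nondecreasing.}
\end{equation}
Its limit is denoted by $L_f(p,\infty)$. The disc $\mathcal B(0,R)$ has Euclidean radius $r=\tanh(R/2)$, and $d_h(0,r^2)=\log\cosh R$.

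For a Blaschke product $B$, Frostman's formula \cite[Section~1.7]{CMR} states that
\begin{equation}\label{eq:frostman}
|B'(\xi)|=\sum_{B(a)=0}\frac{1-|a|^2}{|\xi-a|^2}\in(0,\infty],\qquad \xi\in\T .
\end{equation}
The necessity statements in our theorems are already known. The set $\F(f)$ is always $F_\sigma$ \cite[Theorem~1]{Lorenzo}, and it is dense if $f$ is an almost isometry \cite{GP91}. For the area condition we use the following part of \cite[Theorem~1.1]{IN24}.

\begin{theoremA}[Ivrii--Nicolau]\label{thm:IN}
A map $f\in\mathcal S$ almost preserves hyperbolic area if and only if there are $C,\gamma>0$ such that, for every $z\in\D$, the set
\[
\Bigl\{\xi\in\T:|f'(\xi)|<C\,\frac{1-|f(z)|}{1-|z|}\Bigr\}
\]
has harmonic measure at least $\gamma$ as seen from $z$. In that case $m(\F(f))=1$.
\end{theoremA}

Consider the de Branges--Rovnyak kernel
\[
K_f(z,w)=\frac{1-f(z)\overline{f(w)}}{1-z\overline w}.
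\]
Since $\cosh^2(d_h(z,w)/2)=|1-z\overline w|^2/((1-|z|^2)(1-|w|^2))$, we have
\begin{equation}\label{eq:cosh}
\cosh\frac{d_h(f(z),f(w))}2=\frac{|K_f(z,w)|}{\sqrt{K_f(z,z)K_f(w,w)}}\,\cosh\frac{d_h(z,w)}2 .
\end{equation}
If $b_a$ denotes the Blaschke factor with zero $a$, and $b_0(z)=z$, then
\begin{equation}\label{eq:product}
K_{b_a}(z,w)=\frac{1-|a|^2}{(1-\overline az)(1-a\overline w)},\qquad
K_{fg}(z,w)=K_f(z,w)+f(z)\overline{f(w)}K_g(z,w).
\end{equation}
Iterating, every Blaschke product $B$ satisfies
\begin{equation}\label{eq:subadd}
|K_B(z,w)|\le\sum_{B(a)=0}|K_{b_a}(z,w)|.
\end{equation}

A \emph{dyadic arc} is a set $\{e^{2\pi it}:j2^{-k}\le t<(j+1)2^{-k}\}$ with $k\ge3$, so its length is less than $1$. Let $\zeta_J$ be the centre of the dyadic arc $J$. Distinct dyadic arcs satisfy
\begin{equation}\label{eq:sep}
d(\zeta_J,\zeta_{J'})\ge\tfrac12\min\{|J|,|J'|\},
\end{equation}
because the centre of the longer one is not interior to the other. The centres of the arcs of a given length $\ell$ are equally spaced, whence
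\begin{equation}\label{eq:grid}
\sum_{|J|=\ell}\frac{\ell^2}{(\ell+t+d(\xi,\zeta_J))^2}\lesssim\frac{\ell}{\ell+t},\qquad \xi\in\T,\ t\ge0 .
\end{equation}
Given $0<\kappa\le1/2$ and a family $\W$ of dyadic arcs, define
\[
a_J=(1-\kappa|J|^2)\zeta_J,\qquad B_\W(z)=z\prod_{J\in\W}b_{a_J}(z).
\]
The product converges, since $\sum|J|^2$ is finite when taken over all dyadic arcs. We have $\kappa|J|^2\le1-|a_J|^2\le2\kappa|J|^2$ and
\begin{equation}\label{eq:dist}
|1-\overline{a_J}z|\asymp(1-|z|)+\kappa|J|^2+d(z/|z|,\zeta_J),\qquad \tfrac12\le|z|\le1 .
\end{equation}

\begin{lemma}\label{lem:thin}
Every $B_\W$ is thin.
\end{lemma}

\begin{proof}
Here the constants may depend on $\kappa$. It suffices to show that the sum of $1-|b_{a_{J'}}(a_J)|^2$ over all dyadic arcs $J'\neq J$ tends to zero with $\ell=|J|$. By \eqref{eq:dist}, this sum is at most a constant times
\[
\ell^2\sum_{J'\ne J}\frac{|J'|^2}{(\ell^2+|J'|^2+d(\zeta_J,\zeta_{J'}))^2}.
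\]
Consider the terms of the last sum with $|J'|=\ell'$. Those for which $\zeta_J$ is not interior to $J'$ have $d(\zeta_J,\zeta_{J'})\ge\ell'/2$, and add up to $O(\ell'/(\ell'+\ell^2))$ by \eqref{eq:grid}. There is at most one other term. It has $\ell'>\ell$, so by \eqref{eq:sep} it is $O(\ell'^2/(\ell+\ell'^2)^2)$. Summing over $\ell'$, the whole expression is $O(\ell^2\log(1/\ell)+\ell)$.
\end{proof}

\section{The threshold}

The next lemma can also be deduced from the description of maps of bounded compression as maximal Blaschke products in \cite{IN25}. We give a direct argument.

\begin{lemma}\label{lem:crit}
Let $f\in\mathcal S$ satisfy $\sup_pL_f(p,R)<2R$ for some finite $R$. If $f$ has no critical points, it is an automorphism.
\end{lemma}

\begin{proof}
Let $D_hf(z)=(1-|z|^2)|f'(z)|/(1-|f(z)|^2)$ and $\mu=\inf D_hf$. Composing $f$ with automorphisms, we obtain maps $f_j$ with $f_j(0)=0$ and $D_hf_j(0)\to\mu$. A subsequence converges locally uniformly to some $g\in\mathcal S$. As $L_g(0,R)<2R$, the map $g$ is not constant, and by Hurwitz's theorem it has no critical points. The smooth function $\log D_hg$ attains its minimum $\log\mu$ at the origin, and
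\[
\Delta\log D_hg(z)=\frac{4\,(D_hg(z)^2-1)}{(1-|z|^2)^2}.
\]
Hence $\mu\ge1$, and $f$ is an automorphism by the Schwarz--Pick lemma.
\end{proof}

\begin{lemma}\label{lem:two}
\leavevmode\par
\begin{enumerate}
\item[(a)] If $f$ is a Blaschke product of degree one or two, then $L_f(p,R)\le\psi_0(R)$ for all $p$ and $R$.
\item[(b)] If $f\in\mathcal S$ and $f'(p)=0$, then $L_f(p,R)\ge\psi_0(R)$ for $0<R\le\infty$. The inequality is strict unless $f$ is a Blaschke product of degree two.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $p=f(p)=0$. Put $r=\tanh(R/2)$.

(a) Automorphisms have no loss. If $f$ has degree two, the two preimages of a point $w$ satisfy $|z_1z_2|=|w|$. Thus the image of $\{|z|\le r\}$ contains $\{|w|\le r^2\}$, whose hyperbolic diameter is $2\log\cosh R$.

(b) Write $f=z^2g$. If $g$ is a unimodular constant, equality holds. Otherwise $g\in\mathcal S$, and $|g(z)|\le1-\lambda(1-r)$ for $|z|\le r$, where $\lambda=(1-|g(0)|)/2>0$. Therefore
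\[
L_f(0,R)\ge2d_h(0,r)-2d_h\bigl(0,r^2(1-\lambda(1-r))\bigr)>\psi_0(R)
\]
for finite $R$. The middle expression tends to $2\log(2+\lambda)>\log4$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:2}(a) and~\ref{thm:1}(a)]
Let $\psi(R)\le\psi_0(R)$ and $f\in M(\psi)$. If $R$ is finite, then $\psi(R)<2R$. If $R=\infty$, then $\psi(1)\le\log4<2$. By Lemma~\ref{lem:crit}, $f$ is an automorphism or has a critical point, and in the second case Lemma~\ref{lem:two}(b) shows that it is a Blaschke product of degree two. This proves Theorem~\ref{thm:2}(a). A Blaschke product of degree two has a critical point, so by Lemma~\ref{lem:two} it belongs to $M(c)$ exactly when $c\ge\log4$. Theorem~\ref{thm:1}(a) follows.
\end{proof}

This rigidity will let us disregard small radii in the proof of Theorem~\ref{thm:2}(b).

\begin{lemma}\label{lem:stable}
Let $\psi$ be a gauge with $\psi>\psi_0$ on $(0,\infty]$. There are $R^*>0$ and $c\in(\log4,\psi(R^*)]$ such that every $f\in\mathcal S$ with $\sup_pL_f(p,R^*)\le c$ satisfies $L_f(p,R)\le\psi(R)$ for all $p\in\D$ and $R\le R^*$.
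\end{lemma}

\begin{proof}
Fix $s$ with $\psi(s)>\log4$. If the lemma fails, then for all large $j$ there are $f_j\in\mathcal S$ and $t_j\le j$ such that, after normalization,
\[
f_j(0)=0,\qquad \sup_pL_{f_j}(p,j)\le\log4+1/j\le\psi(s),\qquad L_{f_j}(0,t_j)>\psi(t_j).
\]
By \eqref{eq:mono}, $t_j\le s$. Along a subsequence, $t_j\to t$ and $f_j\to g$ locally uniformly. Using \eqref{eq:mono} again, $g\in M(\log4)$, while $L_g(0,t)\ge\psi(t)>\psi_0(t)$. This contradicts Theorem~\ref{thm:1}(a) and Lemma~\ref{lem:two}(a).
\end{proof}

\section{The dyadic construction}

\begin{definition}
Let $\W$ be a family of dyadic arcs and let $I$ be any dyadic arc. A point $\xi\in I$ is \emph{admissible} for $I$ if
\[
d(\xi,\zeta_J)\ge\tfrac1{16}\min\{|I|,|J|\}\qquad\text{for all }J\in\W .
\]
For such a point and $t\ge0$, set
\[
V(\xi,I,t)=\sum_{J\in\W,\ |J|\le|I|}\frac{|J|^2}{(t+d(\xi,\zeta_J))^2}.
\]
\end{definition}

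\begin{lemma}[Main lemma]\label{lem:main}
There is an absolute constant $C_1\ge1$ with the following property. Let $E\subset\T$ be an $F_\sigma$ set and let $5\le R_1<R_2<\cdots$ tend to infinity. Then there is a family $\W$ of dyadic arcs such that:
\begin{enumerate}
\item[(a)] $\F(B_\W)=E$ for every $0<\kappa\le1/2$.
\item[(b)] Every dyadic arc $I$ has an admissible point $\xi$ such that, for all $R>0$,
\[
V(\xi,I,e^{-R}|I|)\le C_1\bigl(1+\#\{j:R_j\le R\}\bigr).
\]
\item[(c)] If $E$ is dense, every dyadic arc $I$ contains a nonempty Borel set $\Gamma(I)$ of admissible points $\xi$ with $V(\xi,I,0)\le C_1$. If $m(E)=1$, then $m(\Gamma(I))\ge m(I)/32$.
\end{enumerate}
\end{lemma}

\subsection{Selection of the arcs}

Write $E=\bigcup_{n\ge1}F_n$ with $F_n$ closed. Put $\varepsilon_1=1/100$ and $\varepsilon_{n+1}=e^{-R_n}\varepsilon_n$. We define closed sets $P_1\subset P_2\subset\cdots\subset E$ and families $\W_n$ by induction, starting from $P_1=F_1$. Given $P_n$, let
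\[
g_n(\xi)=\min\{1,d(\xi,P_n)\},\qquad \ell_n(\xi)=\varepsilon_ng_n(\xi)^2,
\]
with $g_n\equiv1$ if $P_n$ is empty. Let $\W_n$ consist of the maximal dyadic arcs $J$ such that $|J|\le\ell_n(\xi)$ for all $\xi\in J$. These arcs form a partition of $\T\setminus P_n$. If $\xi\in J\in\W_n$, then $|J|\le g_n(\xi)/100$. As $g_n$ is $1$-Lipschitz, we have $g_n\ge0.98\,g_n(\xi)$ on the parent of $J$, and maximality gives
\begin{equation}\label{eq:size}
\ell_n(\xi)/3\le|J|\le\ell_n(\xi),\qquad \xi\in J\in\W_n .
\end{equation}
In particular, $\W_n$ is locally finite in $\T\setminus P_n$.

Divide each $J\in\W_n$ into sixteen equal dyadic arcs, which we call its \emph{pieces}. For each piece $S$, choose a compact set $X(S)\subset E\cap S$ with $m(X(S))\ge m(E\cap S)/2$, taking it nonempty whenever $E\cap S$ is nonempty. Set
\[
P_{n+1}=P_n\cup F_{n+1}\cup\bigcup_SX(S),
\]
where $S$ runs over the pieces of the arcs in $\W_n$. By local finiteness, $P_{n+1}$ is closed. This completes the induction. We have $E=\bigcup_nP_n$ and
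\begin{equation}\label{eq:decay}
\ell_{n+1}\le e^{-R_n}\ell_n\le\ell_n/100 .
\end{equation}
By \eqref{eq:size} and \eqref{eq:decay}, no arc belongs to two of the families $\W_n$. We take $\W=\bigcup_n\W_n$.

\subsection{The set of finite angular derivatives}

Fix $\xi\in\T$. We say that $J\in\W_n$ is \emph{near} $\xi$ if $d(\xi,\zeta_J)<g_n(\zeta_J)/2$, and \emph{remote} otherwise. For a near arc, $g_n(\xi)/g_n(\zeta_J)$ lies between $1/2$ and $3/2$. Thus \eqref{eq:size} gives
\begin{equation}\label{eq:near}
\ell_n(\xi)/7\le|J|\le4\ell_n(\xi)\qquad\text{if $J\in\W_n$ is near $\xi$.}
\end{equation}
For a remote arc, $|J|^2/d(\xi,\zeta_J)^2\le4\varepsilon_n|J|$. The arcs of $\W_n$ being disjoint,
\begin{equation}\label{eq:remote}
\sum_{n\ge1}\ \sum_{\substack{J\in\W_n\\ J\text{ remote}}}\frac{|J|^2}{d(\xi,\zeta_J)^2}\le8\pi\sum_{n\ge1}\varepsilon_n\le1 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:main}(a)]
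If $\xi\in E$, then $\ell_n(\xi)=0$ for all large $n$. By \eqref{eq:near}, only finitely many arcs of $\W$ are near $\xi$. The sum \eqref{eq:frostman} is then finite by \eqref{eq:dist} and \eqref{eq:remote}. If $\xi\notin E$, then $\xi$ lies in an arc $J\in\W_n$ for every $n$. Each of these arcs has $|\xi-a_J|\le|J|/2+\kappa|J|^2\le|J|$, so it contributes at least $\kappa$ to \eqref{eq:frostman}, and the sum diverges.
\end{proof}

\subsection{Admissible points}

Let $\xi$ be admissible for $I$. By \eqref{eq:near}, the arcs of $\W_n$ near $\xi$ have at most five different lengths, all comparable to $\ell_n(\xi)$, and they appear in $V(\xi,I,t)$ only if $0<\ell_n(\xi)\le7|I|$. Those that appear satisfy $d(\xi,\zeta_J)\ge|J|/16$. Hence \eqref{eq:grid} and \eqref{eq:remote} yield
\begin{equation}\label{eq:V}
V(\xi,I,t)\lesssim1+\sum_{n:\ 0<\ell_n(\xi)\le7|I|}\frac{\ell_n(\xi)}{\ell_n(\xi)+t}.
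\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:main}(b)]
Let $\xi$ be the point one third of the way along $I$. Its distance from the centre of a dyadic arc $J$ is at least $|J|/6$ if $|J|\le|I|$, and at least $|I|/3$ otherwise. So $\xi$ is admissible. Let $n_0$ be the first index with $\ell_{n_0}(\xi)\le7|I|$, and let $k=\#\{j:R_j\le R\}$. For $j\ge k+1$, \eqref{eq:decay} gives
\[
\ell_{n_0+j}(\xi)\le7|I|e^{-(R_1+\dots+R_j)}\le7e^{-R}|I|\,e^{-5(j-k-1)} .
\]
With $t=e^{-R}|I|$, these indices contribute $O(1)$ to \eqref{eq:V}. Each of the indices $n_0,\dots,n_0+k$ contributes at most $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}(c)]
Let $n$ be the first index such that $I$ is not contained in an arc of $\W_n$. Divide $I$ into eight equal dyadic arcs and let $Q$ be the third one. Its distance from the centre and from the endpoints of $I$ is at least $|I|/8$. Call a piece of $J\in\W_n$ \emph{good} if it is contained in $Q$ and does not have $\zeta_J$ as an endpoint. Define
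\[
\Gamma(I)=(Q\cap P_n)\cup\bigcup_{S\text{ good}}X(S)\subset Q\cap P_{n+1}.
\]
If $J\in\W_n$ meets $Q$, then $J$ is strictly contained in $I$, so $|J|\le4|Q|$. Thus $J\cap Q$ is a union of at least four pieces of $J$, of which at most two are not good. It follows that the good pieces cover at least half of $Q\setminus P_n$ in measure, and that there is one unless $Q\subset P_n$. Hence $\Gamma(I)\neq\varnothing$ if $E$ is dense, and $m(\Gamma(I))\ge m(Q)/4=m(I)/32$ if $m(E)=1$.

Let $\xi\in\Gamma(I)$ and $J\in\W_k$. If $\xi\notin J$, then $d(\xi,\zeta_J)\ge|J|/2$. If $\xi\in J$, then $k\le n$, because $\xi\in P_{n+1}$. When $k=n$, the point $\xi$ lies in a good piece of $J$, so $d(\xi,\zeta_J)\ge|J|/16$. When $k<n$, we have $J\supset I$, so $d(\xi,\zeta_J)\ge|I|/8$. Therefore $\xi$ is admissible.

Finally, $\ell_k(\xi)=0$ for $k>n$. For $k<n$ we have $\ell_k(\xi)\ge|I|$ by \eqref{eq:size}, so \eqref{eq:decay} gives $\ell_k(\xi)\ge100|I|$ for $k\le n-2$. The sum in \eqref{eq:V} has at most two terms, and $V(\xi,I,0)\lesssim1$.
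\end{proof}

\section{Kernel estimates and almost isometries}

The constant $\log4$ enters through the following elementary fact.

\begin{lemma}[Rank two]\label{lem:rank}
Let $\mathbf v(u)=\mathbf v_0+u\mathbf v_1$, where $\mathbf v_0,\mathbf v_1\in\mathbb C^2$ are not both zero. There are $\alpha,\beta\in\T$ with $|\alpha-\beta|=\sqrt2$ such that
\[
|\langle\mathbf v(u),\mathbf v(u')\rangle|\ge\Bigl(\frac1{\sqrt2}-4\sigma\Bigr)\|\mathbf v(u)\|\,\|\mathbf v(u')\|
\]
whenever $|u-\alpha|\le\sigma$, $|u'-\beta|\le\sigma$ and $\sigma<1$.
\end{lemma}

\begin{proof}
After a rotation of $u$, we may assume that $q=\langle\mathbf v_1,\mathbf v_0\rangle\ge0$. Put $s=\|\mathbf v_0\|^2+\|\mathbf v_1\|^2$, $\alpha=e^{i\pi/4}$ and $\beta=\overline\alpha$. Then
\[
\|\mathbf v(\alpha)\|^2=\|\mathbf v(\beta)\|^2=s+\sqrt2\,q,\qquad
\operatorname{Re}\bigl(\overline\alpha\langle\mathbf v(\alpha),\mathbf v(\beta)\rangle\bigr)=\frac s{\sqrt2}+2q\ge\frac{s+\sqrt2\,q}{\sqrt2}.
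\]
This is the case $\sigma=0$. In general, $\|\mathbf v(u)-\mathbf v(\alpha)\|\le\sigma\|\mathbf v_1\|\le\sigma\|\mathbf v(\alpha)\|$, so the unit vectors in the directions of $\mathbf v(u)$ and $\mathbf v(\alpha)$ differ by at most $2\sigma$. The same holds for $u'$ and $\beta$.
\end{proof}

\begin{proposition}[Estimate of the loss]\label{prop:loss}
There is an absolute constant $C_0$ such that for every $0<\delta<1/C_0$ there is $\kappa(\delta)\in(0,1/2]$ with the following property. Let $R\ge\log(2/\delta)$ and $N\ge1$. Let $\W$ be a family of dyadic arcs such that every dyadic arc $I$ has an admissible point $\xi$ with $V(\xi,I,e^{-R}|I|)\le N$. If $\kappa\le\kappa(\delta)$, then $B=B_\W$ satisfies
\begin{equation}\label{eq:loss}
e^{-L_B(p,R)/2}\ge\frac{1-C_0\delta}{2(1+\delta N)}-e^{-R},\qquad p\in\D .
\end{equation}
\end{proposition}

\begin{proof}
Throughout, $\delta$ is smaller than a suitable absolute constant, and $C$ denotes absolute constants. The symbols $\lesssim_\delta$ and $\gtrsim_\delta$ allow dependence on $\delta$ only. Write $p=(1-y)\omega$ with $\omega\in\T$ and $0<y\le1$, and put
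\[
\rho=y/\delta^2,\qquad \Omega=\{z\in\D:|z-\omega|\le4\delta\rho\}.
\]
Call $J\in\W$ \emph{large} if $|J|>8\rho$, and \emph{small} otherwise. By \eqref{eq:sep}, at most one large arc has $d(\omega,\zeta_J)\le2\rho$. Factor $B=GbH$. Here $b$ is the Blaschke factor of that arc, or $b\equiv1$ if there is none. The finite product $G$ consists of $z$ and the factors of the other large arcs, and $H$ is the product over the small arcs.

\medskip\noindent\textbf{Step 1: the large arcs.}
Let $A=|G'(\omega)|\ge1$. We claim that
\begin{equation}\label{eq:model}
\bigl|K_{Gb}(z,w)-A-K_b(z,w)\bigr|\le C\delta\,\bigl(A+|K_b(z,w)|\bigr),\qquad z,w\in\Omega .
\end{equation}
If $\rho\ge1/8$, there are no large arcs, and $K_{Gb}=1=A$, $K_b=0$. Suppose that $\rho<1/8$.

We first bound $A$ using \eqref{eq:frostman} and \eqref{eq:dist}. There are $O(\log(1/\rho))$ possible lengths $\ell$ of large arcs. For each of them, the arcs not containing $\omega$ contribute $O(1)$ by \eqref{eq:grid}. The arc containing $\omega$, if it occurs in $G$, contributes $O(\kappa\ell^2/(\kappa\ell^2+\rho)^2)$, and these quantities add up to $O(1/\rho)$. Hence $A\lesssim1/\rho$.

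Every zero $a$ of $G$ satisfies $|1-\overline a\omega|\gtrsim\rho$. For $z,w\in\Omega$ we therefore have $1-\overline az=(1-\overline a\omega)(1+O(\delta))$ and
\[
K_{b_a}(z,w)=\frac{1-|a|^2}{|\omega-a|^2}\,(1+O(\delta)).
\]
By \eqref{eq:subadd}, any subproduct $G_1$ of $G$ satisfies
\[
|1-G_1(z)\overline{G_1(w)}|=|1-z\overline w|\,|K_{G_1}(z,w)|\lesssim\delta\rho A\lesssim\delta .
\]
Expanding $K_{Gb}$ by \eqref{eq:product}, with $b$ as the last factor, we obtain \eqref{eq:model}.

\medskip\noindent\textbf{Step 2: choice of two points.}
If $b=b_a$, put $\mathbf e(z)=\bigl(\sqrt A,\sqrt{1-|a|^2}/(1-\overline az)\bigr)$. If $b\equiv1$, put $\mathbf e(z)=(\sqrt A,0)$. In both cases,
\begin{equation}\label{eq:e}
A+K_b(z,w)=\langle\mathbf e(z),\mathbf e(w)\rangle,\qquad 1\le A+|K_b(z,w)|\le\|\mathbf e(z)\|\,\|\mathbf e(w)\| .
\end{equation}
Consider the automorphism $\phi(u)=\omega(u+|p|)/(1+|p|u)$, which sends $0$ to $p$. Clearing denominators, we see that $\mathbf e(\phi(u))$ is a nonzero scalar multiple of an affine function $\mathbf v(u)$. Let $\alpha,\beta$ be the points given by Lemma~\ref{lem:rank}.

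For $|u|\le1$ we have $|\phi'(u)|\ge y/2$ and $\bigl|1+|p|u\bigr|\ge|1+u|/2$. Consequently,
\begin{equation}\label{eq:phi}
|\phi(u)-\omega|\le4y/\delta=4\delta\rho,\qquad|\phi'(u)|\le8y/\delta^2\qquad\text{if }|1+u|\ge\delta .
\end{equation}
Choose an arc of length $\delta$ whose points $u$ satisfy $|u-\alpha|\le C\delta$ and $|1+u|\ge2\delta$. Its image under $\phi$ has length at least $\delta y/2$, so it contains a dyadic arc $I$ with $\delta y/8<|I|\le\delta y/4$. Let $\xi=\phi(\alpha')\in I$ be the admissible point provided by the hypothesis. Obtain $\eta=\phi(\beta')$ from $\beta$ in the same way. With $r=\tanh(R/2)$, define
\[
z=\phi(r\alpha'),\qquad w=\phi(r\beta').
\]
These points belong to $\mathcal B(p,R)$. Since $e^{-R}\le1-r\le\delta$, they belong to $\Omega$ by \eqref{eq:phi}, and Lemma~\ref{lem:rank} gives
\begin{equation}\label{eq:angle}
|\langle\mathbf e(z),\mathbf e(w)\rangle|\ge\bigl(1/\sqrt2-C\delta\bigr)\|\mathbf e(z)\|\,\|\mathbf e(w)\| .
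\end{equation}
As $1/(1-r^2)=\cosh^2(R/2)\ge e^R/4$, we also have
\begin{equation}\label{eq:far}
\cosh\frac{d_h(z,w)}2=\frac{|1-r^2\alpha'\overline{\beta'}|}{1-r^2}\ge(\sqrt2-C\delta)\frac{e^R}4 .
\end{equation}

\medskip\noindent\textbf{Step 3: the small arcs.}
The identity $1-|z|^2=|\phi'(r\alpha')|(1-r^2)$ gives $1-|z|\ge y(1-r)/4\ge e^{-R}|I|$. By \eqref{eq:phi}, $|z-\xi|\le8y(1-r)/\delta^2\lesssim_\delta1-|z|$. Since $|\xi-a_J|\le|1-\overline{a_J}z|+|z-\xi|$ and $1-|z|\le|1-\overline{a_J}z|$, it follows that
\[
|1-\overline{a_J}z|\gtrsim_\delta e^{-R}|I|+d(\xi,\zeta_J).
\]
A small arc has $|J|\lesssim_\delta|I|$, so admissibility gives in addition
\begin{equation}\label{eq:small}
|1-\overline{a_J}z|\gtrsim_\delta|J|+d(\xi,\zeta_J).
\end{equation}
The same estimates hold for $w$ and $\eta$.

Apply \eqref{eq:subadd} to $K_H(z,z)$. The arcs with $|J|\le|I|$ contribute $\lesssim_\delta\kappa N$. The other small arcs have $\lesssim_\delta1$ different lengths, and each length contributes $\lesssim_\delta\kappa$ by \eqref{eq:small} and \eqref{eq:grid}. Thus $K_H(z,z)\lesssim_\delta\kappa N$, and likewise for $w$.

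Off the diagonal, \eqref{eq:subadd} and \eqref{eq:small} give
\[
|K_H(z,w)|\lesssim_\delta\kappa\sum_{\ell\le8\rho}\ \sum_{|J|=\ell}\frac{\ell}{\ell+d(\xi,\zeta_J)}\cdot\frac{\ell}{\ell+d(\eta,\zeta_J)} .
\]
Now $|\xi-\eta|\ge y|\alpha'-\beta'|/2\ge y/2$, so each $\zeta_J$ is at distance at least $y/4$ from one of $\xi$ and $\eta$. Split the inner sum accordingly. In each part apply the Cauchy--Schwarz inequality, and then \eqref{eq:grid} with $t=0$ for one factor and $t=y$ for the other. The inner sum is $O(\sqrt{\ell/y})$, and therefore $|K_H(z,w)|\lesssim_\delta\kappa$.

We can now fix $\kappa(\delta)$ so that, for $\kappa\le\kappa(\delta)$,
\begin{equation}\label{eq:H}
K_H(z,z)\le\delta N,\qquad K_H(w,w)\le\delta N,\qquad|K_H(z,w)|\le\delta .
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.}
By \eqref{eq:product}, $|K_B-K_{Gb}|\le|K_H|$. Combining this with \eqref{eq:model}, \eqref{eq:e}, \eqref{eq:angle} and \eqref{eq:H}, we get
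\begin{align*}
|K_B(z,w)|&\ge\bigl(1/\sqrt2-C\delta\bigr)\|\mathbf e(z)\|\,\|\mathbf e(w)\|,\\
K_B(z,z)&\le(1+C\delta)(1+\delta N)\|\mathbf e(z)\|^2,
\end{align*}
and the same upper bound at $w$. Since $d_h(B(z),B(w))\le2R-L_B(p,R)$, formulas \eqref{eq:cosh} and \eqref{eq:far} yield
\[
\frac{e^{R-L_B(p,R)/2}+1}2\ge\cosh\frac{d_h(B(z),B(w))}2\ge\frac{1-C\delta}{1+\delta N}\cdot\frac{e^R}4 .
\]
This is \eqref{eq:loss}.
\end{proof}

We are ready to prove the remaining statements. Necessity was recalled in Section~2, so only the constructions are left.

\begin{proof}[Proof of Theorems~\ref{thm:2}(b) and~\ref{thm:1}(b)]
Let $\psi>\psi_0$ on $(0,\infty]$, and let $E$ be an $F_\sigma$ set, dense if $\psi$ is bounded. Take $c>\log4$ and $R^*$ from Lemma~\ref{lem:stable}. As $e^{-c/2}<1/2$, we can fix $\delta>0$ with
\[
C_0\delta\le\frac12,\qquad C_1\delta\le1,\qquad\frac{1-C_0\delta}{2(1+C_1\delta)}-\frac\delta2\ge e^{-c/2}.
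\]
Put $\kappa=\kappa(\delta)$ and $R_0=\max\{R^*,\log(2/\delta),5\}$. Choose $R_0<R_1<R_2<\cdots$ with $e^{R_k}\ge16(k+1)$ for $k\ge1$. If $\psi$ is unbounded, require also that $\psi(R_k)\ge2\log(16(k+1))$ for $k\geq 1$. Let $\W$ be given by Lemma~\ref{lem:main}, and let $B=B_\W$. Then $\F(B)=E$, and $B$ is thin by Lemma~\ref{lem:thin}. It remains to see that $B\in M(\psi)$.

Suppose first that $E$ is dense. By Lemma~\ref{lem:main}(c), Proposition~\ref{prop:loss} applies with $N=C_1$ for every $R\ge R_0$, and gives $L_B(p,R)\le c$. By \eqref{eq:mono}, this holds for all $R$. Hence $L_B(p,R)\le\psi(R)$, by Lemma~\ref{lem:stable} if $R\le R^*$, and because $c\le\psi(R^*)$ if $R\ge R^*$.

Suppose now that $E$ is not dense, so that $\psi$ is unbounded. By Lemma~\ref{lem:main}(b), we may still take $N=C_1$ for $R_0\le R<R_1$, and the previous argument gives $L_B(p,R)\le\psi(R)$ for all $R<R_1$. If $R_k\le R<R_{k+1}$ with $k\ge1$, we may take $N=C_1(k+1)$. Then $1+\delta N\le2(k+1)$, and \eqref{eq:loss} gives
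\[
e^{-L_B(p,R)/2}\ge\frac1{8(k+1)}-\frac1{16(k+1)}=\frac1{16(k+1)} .
\]
Thus $L_B(p,R)\le\psi(R_k)\le\psi(R)$. This proves Theorem~\ref{thm:2}(b). Theorem~\ref{thm:1}(b) is the case of a constant gauge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
For (a), apply Theorem~\ref{thm:2}(b) to $\psi(R)=\max\{3/2,R\}$, noting that $3/2>\log4$. Every $f\in M(\psi)$ satisfies $\diam_hf(\mathcal B(p,1))\ge1/2$.

For (b), let $E$ be an $F_\sigma$ set with $m(E)=1$, and let $B=B_\W\in M(c)$ be the thin product constructed above for the constant gauge $c$. We check the condition in Theorem~\ref{thm:IN}, allowing constants to depend on $B$. For $z\in\D$, put
\[
T(z)=\sum_{B(a)=0}\frac{1-|a|^2}{|1-\overline az|^2}\ge1 .
\]
A thin sequence is interpolating, so $(1-|z|^2)T(z)$ is bounded \cite[Chapters~VI and~VII]{Garnett}. Together with
\[
|B(z)|^2=\prod_{B(a)=0}\Bigl(1-\frac{(1-|z|^2)(1-|a|^2)}{|1-\overline az|^2}\Bigr)\le e^{-(1-|z|^2)T(z)},
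\]
this gives $T(z)\lesssim(1-|B(z)|)/(1-|z|)$.

Choose a dyadic arc $I$ with $|I|\asymp1-|z|$ and $|z-\xi|\lesssim|I|$ for all $\xi\in I$. By Lemma~\ref{lem:main}(c), the harmonic measure of $\Gamma(I)$ seen from $z$ is bounded below. Let $\xi\in\Gamma(I)$. The arcs with $|J|\le|I|$ contribute $O(1)$ to \eqref{eq:frostman}, since $V(\xi,I,0)\le C_1$. For $J\in\W$ with $|J|>|I|$, admissibility gives $|\xi-a_J|\gtrsim|I|$, and so
\[
|1-\overline{a_J}z|\le|\xi-a_J|+|z-\xi|\lesssim|\xi-a_J| .
\]
Therefore $|B'(\xi)|\lesssim T(z)\lesssim(1-|B(z)|)/(1-|z|)$ on $\Gamma(I)$, and $B$ almost preserves hyperbolic area.
\end{proof}

\end{document}
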